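\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\UF}{\mathrm{UF}_1}
\newcommand{\HUF}{\mathrm{HUF}_1}
\newcommand{\HUFp}{\mathrm{HUF}_1^{+}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Com}{\mathit{Com}}
\newcommand{\Hold}{\mathit{Hold}}
\newcommand{\Child}{\mathit{Child}}
\newcommand{\dom}{\mathrm{dom}}

\begin{document}
\title{A half-uniform one-dimensional fragment\\ with equality and a unary function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Hella and Kuusisto proved that the uniform one-dimensional fragment of
first-order logic is decidable. We extend their theorem in three ways at once:
we admit equality, we admit a unary function symbol, and we require
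\emph{uniformity only of universal quantifier blocks}. The resulting fragment
also embeds the Rabin class and the Shelah class, the two maximal decidable
prefix-vocabulary classes that contain infinity axioms. We show that its
satisfiability and finite satisfiability problems are decidable, and that both
are \emph{Ackermann-complete}. The lower bound holds already for the Shelah
class, which therefore has no primitive recursive decision procedure.
Monadic second-order formulae with one free variable can be added at no cost.
In contrast, adding the transitive closure of the function makes finite
satisfiability undecidable.
\end{abstract}

\section{Introduction}

Decidable fragments of first-order logic come mainly from two traditions. The
older one classifies sentences by quantifier prefix and vocabulary \cite{BGG}.
Exactly two of its maximal decidable classes lack the finite model property,
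and both have equality and one unary function symbol. The \emph{Rabin class}
\cite{Rabin} allows arbitrary quantification but only unary relation symbols.
The \emph{Shelah class} \cite{Shelah} allows relation symbols of all arities
but only the prefix $\exists^*\forall\exists^*$.

The younger tradition grew out of modal and two-variable logic. Here Hella and
Kuusisto \cite{HK} introduced the \emph{uniform one-dimensional fragment} $\UF$
and proved that its satisfiability and finite satisfiability problems are
decidable. A quantifier block of $\UF$ leaves at most one variable free
(one-dimensionality), and the non-unary atoms of the block all have the same
set of variables (uniformity). They also showed that removing either
restriction leads to undecidability.

Their theorem has been extended several times. Kiero\'nski and Kuusisto added
equality \cite{KK14} and a built-in equivalence relation \cite{KK15}, and
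Iso-Tuisku and Kuusisto added a uniformly used linear order \cite{IK}.
Without equality one can allow much freer existential quantification. This is
done in the alternating fragments of Fiuk and Kiero\'nski \cite{FK} and in the
$\forall$-uniform fragment of Fiuk, Kiero\'nski and Michielini \cite{FKM}. The
latter reduces to conjunctions of sentences of Maslov's class, a class to which
Fiuk has recently added an equivalence relation \cite{Fiuk}. Maslov's class is
undecidable with equality. A related logic that tolerates equality is the
one-dimensional triguarded fragment \cite{Kie}. None of these logics has a
function symbol of positive arity.

In this paper we join the two traditions. The \emph{half-uniform
one-dimensional fragment} $\HUF$ has equality and a unary function symbol $f$.
Like the fragment of \cite{FKM}, it imposes uniformity on universal blocks
only. We prove that \emph{the satisfiability and finite satisfiability problems
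of $\HUF$ are decidable}. This statement contains the theorem of Hella and
Kuusisto, the decidability results of \cite{KK14,KK15}, and the decidability of
the Rabin and Shelah classes. It also covers conjunctions of sentences of these
logics with a shared function symbol and shared relation symbols. It does not
subsume the equality-free extensions mentioned above, which have more liberal
quantifier patterns. Our proof uses Rabin's theorem but not Shelah's.

We also determine the complexity. Both problems are Ackermann-complete, and
\emph{they are so already for the Shelah class}. To our knowledge, the
complexity of that class had not been determined before.

It is natural to hope that $f$ could be replaced by any built-in structure with
a decidable monadic second-order theory. We show that this is false. Monadic
second-order formulae with one free variable are harmless, but a single such
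formula with two free variables, the ancestor relation of $f$, makes finite
satisfiability undecidable.

\section{Preliminaries}

We write $[n]$ for $\{1,\dots,n\}$. Vocabularies consist of one unary function
symbol $f$ and relation symbols of positive arities. Equality is always
available. All models are finite or countably infinite, which is no restriction
for first-order satisfiability.

A \emph{monadic formula} is a formula of monadic second-order logic over $f$
and unary relation symbols that has no free set variables. A set of relational
atoms is \emph{uniform} if its members all have the same set of argument terms.
For example, $\{R(f(x),y,y),S(y,f(x))\}$ is uniform and $\{S(f(x),y),S(x,y)\}$
is not. A relational atom is \emph{unary} if it has only one distinct argument
term.

Let $F_0(n)=n+1$ and $F_{j+1}(n)=F_j^{n+1}(n)$, where the exponent denotes
iteration. Every unary primitive recursive function is bounded, on positive
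arguments, by some $F_j$. The class \textsc{Ackermann} consists of the problems
decidable in time $F_{p(n)}(p(n))$ for a primitive recursive $p$. Hardness
refers to primitive recursive many-one reductions \cite{Schmitz}.

We use two known results. The procedures in both are primitive recursive.

\begin{theorem}[Rabin \cite{Rabin}]\label{rabin}
Satisfiability and finite satisfiability of monadic sentences are decidable.
\end{theorem}

\begin{theorem}[Walukiewicz \cite{Wal}]\label{automata}
For each monadic second-order sentence about labelled, unordered, arbitrarily
branching rooted trees, one can compute an equivalent nondeterministic parity
automaton with a threshold $t$. A run assigns one state to each node. It is
accepting if the root has the initial state, each infinite branch satisfies the
parity condition, and each node satisfies a transition condition. The
transition condition depends only on the label and state of the node and on the
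number of its children in each state, counted up to $t$.
\end{theorem}

\section{The half-uniform fragment}

The set $\HUF$ is the least set $\mathcal F$ with the following properties.
\begin{enumerate}
\item[(i)] Equalities between terms, unary atoms, their negations, $\top$ and
$\bot$ are in $\mathcal F$.
\item[(ii)] $\mathcal F$ is closed under $\wedge$, $\vee$, $\exists y$ and
$\forall y$.
\item[(iii)] Let $\varphi$ be built with $\wedge$ and $\vee$ from members of
$\mathcal F$ and \emph{arbitrary} literals. If $\exists\overline y\,\varphi$
has at most one free variable, then it is in $\mathcal F$.
\item[(iv)] Let $\varphi$ be built with $\wedge$ and $\vee$ from members of
$\mathcal F$ and literals whose atoms form a \emph{uniform} set. If
$\forall\overline y\,\varphi$ has at most one free variable, then it is in
$\mathcal F$.
\end{enumerate}
The logic $\HUFp$ is obtained by adding to (i) all monadic formulae with at
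most one free variable. An example of a $\HUF$-sentence is the infinity axiom
\begin{align*}
&\forall x\exists y\exists z\bigl(E(x,y)\wedge E(y,z)\wedge E(z,f(x))\bigr)
\ \wedge\ \forall x\forall y\bigl(\neg E(x,y)\vee\neg E(y,x)\bigr)\\
&\wedge\ \forall x\forall y\bigl(f(x)\ne f(y)\vee x=y\bigr)
\ \wedge\ \exists x\forall y\,f(y)\ne x.
\end{align*}

The negation normal form of a $\UF$-formula, with or without equality, is in
$\HUF$. Rules (i) and (ii) give the Rabin class. A Shelah sentence
$\exists\overline z\,\forall x\exists\overline y\,\psi$ is satisfiable over the
same domains as the conjunction of
$\forall x\exists\overline z\,\exists\overline y\,(\bigwedge_iP_i(z_i)\wedge\psi)$
with the statement that each fresh predicate $P_i$ is a singleton. Finally, the
formulae $f^i(x)=f^i(y)$, relativized to a unary predicate, can represent any
finite chain of nested equivalence relations. Such relations may thus be used
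without any uniformity restriction.

\begin{theorem}\label{main}
The satisfiability and finite satisfiability problems of $\HUF$ and of $\HUFp$
are decidable and \textsc{Ackermann}-complete. The same holds for the Shelah
class.
\end{theorem}

The upper bound is proved in Section \ref{upper} and the lower bound in
Section \ref{lower}.

\subsection{Intuitions behind the decidability proof}

As in \cite{HK}, we translate into a monadic logic. Uniformity lets us absorb
the universal blocks into the existential ones. What remains is a monadic
sentence together with the demand that each element be the root of a small
pattern. We then rebuild a given model so that its higher-arity relations
become definable from $f$ and boundedly many unary predicates.

An occurrence of a pattern has a \emph{kernel}. This consists of elements that
can be reached unambiguously from the root, and of elements from a bounded set
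of \emph{kings}. We preserve the relations on kernels. For the rest of the
occurrence we supply many alternatives, either by cloning subtrees or by using
similar elements far away. Random relations on a bounded set of colours then
make one of the alternatives work.

Kings are familiar from two-variable logic \cite{GKV}, and random relations
from the G\"odel class \cite{GS}. The distinction between nearby and remote
witnesses is used by Shelah \cite{Shelah} and by Eiter, Gottlob and Gurevich
\cite{EGG}. Naming one king may make further elements rare, and this is where
the Ackermann function enters.

\subsection{Patterns}

\begin{lemma}\label{normal}
From a sentence $\varphi\in\HUFp$ one can compute, primitive recursively, a
monadic sentence $\beta$ and a quantifier-free formula $\gamma$ with the
following property. A structure for $f$ and the unary symbols of $\varphi$
expands to a model of $\varphi$ iff it expands to a model of
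$\beta\wedge\forall x\exists\overline y\,\gamma$.
\end{lemma}
\begin{proof}
See Appendix \ref{appnormal}.
\end{proof}

Let $\tau$ be the set of symbols of arity at least two in $\gamma$. Let
$m\ge3$ bound the number of terms among $x$, $\overline y$ and the subterms of
$\gamma$. A \emph{pattern} $H$ consists of a set of \emph{vertices} contained
in $[m]$, a \emph{root} vertex, a partial function $f^H$, and an interpretation
of all relation symbols of $\gamma$. An \emph{embedding} of $H$ into a model is
an injection that commutes with $f^H$ where $f^H$ is defined, and that
preserves and reflects the relations. A \emph{weak embedding} need not respect
the symbols of $\tau$.

Let $\mathcal H$ be the set of patterns in which $\gamma$ is true under some
assignment that maps $x$ to the root and makes all terms of $\gamma$ defined.
An element $a$ satisfies $\exists\overline y\,\gamma$ iff some $H\in\mathcal H$
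has an embedding that maps the root to $a$.

The \emph{components} of $H$ are the connected components of the graph of
$f^H$. Those not containing the root are \emph{remote}. A \emph{fact} of $H$ is
an expression $R(\overline h)$, true or false, where $R\in\tau$ and
$\overline h$ is a tuple of vertices. Let $q$ bound the number of facts of a
pattern.

\section{$\HUFp$ is decidable}\label{upper}

Fix $\varphi$, $\beta$ and $\gamma$ as above, and a model $\M$ of
$\beta\wedge\forall x\exists\overline y\,\gamma$ with domain $A$. For each
$a\in A$, fix $H_a\in\mathcal H$ and an embedding $e_a$ of $H_a$ that maps the
root to $a$. Distances refer to the undirected graph of $f$ in $\M$.

\subsection{Zones and cloning}\label{zones}

In each connected component of this graph, choose an element $a_0$, lying on
the cycle if there is one. The orbit $\{a_0,f(a_0),\dots\}$ is the \emph{trunk}
of the component. Form a tree on $A$ and a new root as follows. The chosen
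elements $a_0$ are the children of the root. For a trunk element $a$, the
element $f(a)$ is a child of $a$ unless $f(a)=a_0$. Each non-trunk element $a$
is a child of $f(a)$. Label the nodes by their unary predicates and mark the
trunks.

The function $f$ is defined in this tree by a fixed monadic second-order
formula, so $\beta$ translates into a sentence about trees. Take the automaton
given by Theorem \ref{automata}, with state set $Q$ and threshold $t$, and fix
an accepting run.

A non-trunk element $a$ is \emph{common} if at least $t$ non-trunk children of
$f(a)$ have the same state as $a$. The edge from a common element $a$ to $f(a)$
is a \emph{cut edge}. Every cut edge is a bridge. Deleting the cut edges splits
$A$ into connected sets called \emph{zones}, in which all degrees are less than
$\Delta:=|Q|t+3$.

Let $\Com(a)$ be the finite set of common elements in the orbit
$a,f(a),f^2(a),\dots$ If this set is empty, then $a$ is a \emph{top} element.
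Otherwise let $\zeta(a)$ be its first member, so that
$\Com(a)=\Com(\zeta(a))$. Two elements of one connected component lie in the
same zone iff they have the same set $\Com$.

A simple path between two elements of a zone stays inside the zone. A path from
$a$ to a top element passes through the first top element in the orbit of $a$.
Hence
\begin{equation}\label{ball}
\text{at most $\Delta^r$ top elements lie within distance $r$ of any element.}
\end{equation}

For a finite non-empty set $I$, define the \emph{cloned structure} $\A_I$ with
the domain
\[A_I:=\{\,(a,\iota)\mid a\in A,\ \iota:\Com(a)\to I\,\}.\]
Put $f(a,\iota):=(f(a),\iota\upharpoonright\Com(f(a)))$, and give $(a,\iota)$
the unary predicates of its \emph{projection} $a$. Each top element has exactly
one copy. If $A$ is finite, then so is $A_I$.

\begin{lemma}\label{clone}
$\A_I\models\beta$.
\end{lemma}
\begin{proof}
Form the tree of $\A_I$ with the same trunks, and give each element the state
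of its projection. The children of $(a,\iota)$ consist of one copy of each
non-common child of $a$ and $|I|$ copies of each common child. Thus the number
of children in each state, counted up to $t$, is unchanged. Branches project to
branches, so the run is accepting.
\end{proof}

\subsection{Choosing the kings}\label{kings}

Mark a vertex of $H_a$ as \emph{top} if $e_a$ maps it to a top element. From
now on patterns carry such marks, and embeddings into $\M$ must preserve and
reflect them. Let $n_0\ge\max(2,|\varphi|)$ bound the number of marked
patterns.

A \emph{template} is a pair $\theta=(H,\kappa)$, where $\kappa$ is a partial
map from the top vertices of $H$ to top elements. We require that $\dom\kappa$
contain all or none of the top vertices of each remote component. An embedding
of $H$ \emph{fits} $\theta$ if it extends $\kappa$.

A remote component $C$ is \emph{open} in $\theta$ if it has a top vertex
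outside $\dom\kappa$. A \emph{realization} of an open component $C$ is an
embedding into $\M$, extending $\kappa$, of the restriction of $H$ to
$C\cup\dom\kappa$. Its \emph{head} is its restriction to the top vertices of
$C$. The template is \emph{$p$-rich} if the realizations of each open component
have at least $p$ different heads.

For a monotone function $g:\mathbb N\to\mathbb N$, put
\[G_0(n):=n+g(n),\qquad G_{j+1}(n):=G_j^{n+1}(n),\qquad g^*:=G_m.\]
The estimate in the next proof is the usual one for controlled descending
sequences (cf.\ \cite{Schmitz}).

\begin{lemma}\label{refine}
Let $\Theta$ be a set of at most $n$ templates. There are a number $n'$ with
$n\le n'\le g^*(n)$ and a set $\Theta'$ of at most $n'$ templates, all
$g(n')$-rich, such that every embedding that fits some $(H,\kappa)\in\Theta$
fits some $(H,\kappa')\in\Theta'$ with $\kappa'\supseteq\kappa$.
\end{lemma}
\begin{proof}
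We keep a counter, initially $n$, that bounds the number of templates. Suppose
the counter is $l$ and some $(H,\kappa)$ is not $g(l)$-rich. Choose an open
component with fewer than $g(l)$ heads. Replace $(H,\kappa)$ by the templates
$(H,\kappa\cup\eta)$, where $\eta$ ranges over these heads, and set the counter
to $G_0(l)$. Every embedding that fitted the old template fits a new one. The
new templates have one open component fewer.

The \emph{level} of a step is the number of open components of the replaced
template. We claim that, starting from any stage with counter $l$, the process
either stops or completes a step of level greater than $j$ with the counter at
most $G_j(l)$. This is clear for $j=0$.

Assume the claim for $j$. Until a step of level greater than $j+1$ occurs, no
template with exactly $j+1$ open components is created. So at most $l$ steps of
level $j+1$ occur before that. Applying the hypothesis at most $l+1$ times
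gives the bound $G_j^{l+1}(l)=G_{j+1}(l)$.

No step has level greater than $m$. Hence the process stops with the counter at
most $g^*(n)$.
\end{proof}

We now fix the parameters. Put $N(n,L):=(m\Delta^m+2mn)(Lm+1)$, and let $L(n)$
be the least $L>2m$ such that
\begin{equation}\label{union}
2n\cdot2^m\,(L+1)^{2m}\,N(n,L)^m\,(1-2^{-q})^{L-2m}<1.
\end{equation}
Such an $L$ exists because the last factor decreases exponentially in $L$ and
the others are polynomial in $L$. Define
\[g(n):=2mn(L(n)+1)\Delta^{3m+m^2}+1,\qquad \nu(n):=n_0(mn+1)^m.\]
These functions are monotone, and $\nu(n)\ge n$.

We apply Lemma \ref{refine} twice. The first application is to the templates
$(H,\emptyset)$, with the function $g\circ g^*\circ\nu$. It gives a set
$\Theta_1$ and a number $n_1$. Let $K_1$ be the union of the ranges of the maps
$\kappa$ in $\Theta_1$. Then $|K_1|\le mn_1$.

The second application uses the function $g$. It starts from all templates
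$(H,\kappa)$ such that $\dom\kappa$ lies in the root component and the range of
$\kappa$ lies in $K_1$. There are at most $\nu(n_1)$ of them. We obtain a set
$\Theta_2$ and a number $n$ with $n_1\le n\le g^*(\nu(n_1))$.

Thus $\Theta:=\Theta_1\cup\Theta_2$ has at most $2n$ members, all $g(n)$-rich.
The set $K\supseteq K_1$ of \emph{kings} is the union of the ranges of their
maps. It has at most $2mn$ elements. Put $L:=L(n)$.

Call $a\in A$ \emph{royal} if $e_a$ maps a vertex of the root component into
$K_1$. Choose a template $\theta_a=(H_a,\kappa_a)$ fitted by $e_a$ as follows.
If $a$ is not royal, take it from $\Theta_1$. If $a$ is royal, take it from
$\Theta_2$ so that $\dom\kappa_a$ contains every vertex of the root component
that $e_a$ maps into $K_1$. Since kings are top elements, in both cases
\begin{equation}\label{star}
\text{if $h$ lies in no open component and $e_a(h)\in K_1$, then
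$h\in\dom\kappa_a$.}
\end{equation}

\subsection{Alternative witnesses}

For each $\theta\in\Theta$, each open component $C$ of $\theta$ and each
$j\in[L]$, we choose a realization $r_{\theta,C,j}$. The sets
$r_{\theta,C,j}(C)$ are called \emph{reserves}. We require them to lie at
distance at least $2m$ from each other and from $K$.

They can be chosen one at a time. The kings and the earlier reserves comprise
at most $2mn(L+1)$ elements. It suffices that a fixed top vertex of $C$ be
mapped to distance at least $3m$ from all of these. By \eqref{ball}, this
excludes at most $2mn(L+1)\Delta^{3m}$ images of the vertex, and each image
occurs in at most $\Delta^{m^2}$ heads. Since there are at least $g(n)$ heads,
one remains.

Let $e_{a,j}:H_a\to A$ agree with $r_{\theta_a,C,j}$ on each open component $C$
of $\theta_a$, and with $e_a$ elsewhere. Call $j$ \emph{good} for $a$ if the
reserves used by $e_{a,j}$ are at distance at least $m$ from the range of
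$e_a$. In that case $e_{a,j}$ is a weak embedding. Any element is at distance
less than $m$ from at most one reserve, so at most $m$ indices are not good.

Let $I:=[L]\times[m]$. For $a'=(a,\iota)\in A_I$, we lift $e_{a,j}$ to a map
$e_{a',j}:H_a\to A_I$. Let $h$ be a vertex of a component $C$, and let
$b:=e_{a,j}(h)$. Put $e_{a',j}(h):=(b,\iota')$, where for $v\in\Com(b)$,
\[
\iota'(v):=\begin{cases}
\iota(v)&\text{if $C$ is the root component and $v\in\Com(a)$,}\\
(j,\mu_C(v))&\text{otherwise.}
\end{cases}
\]
Here $\mu_C(v)$ is the least non-top $h'\in C$ with $\zeta(e_{a,j}(h'))=v$, or
$1$ if there is none. For fixed $a'$ and $j$, the value $\iota'(v)$ depends
only on $C$ and $v$, so the lifted map commutes with $f$. For good $j$ it is
therefore a weak embedding that maps the root to $a'$.

The \emph{kernel vertices} of $a$ are the vertices in $\dom\kappa_a$ together
with the vertices $h$ of the root component such that
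$\Com(e_a(h))\subseteq\Com(a)$. Their images under $e_{a',j}$ do not depend on
$j$. These images form the \emph{kernel} of $a'$.

Next we colour $A_I$. Choose a map $c_0:A\to[\Delta^m]$ that distinguishes any
two elements of one zone at distance less than $m$. Give each king $b$ a value
$c(b)$ of its own, and put $c(b):=(c_0(b),|\Com(b)|\bmod m)$ for all other
elements. The \emph{tag} of $(b,\iota)$ is
\begin{itemize}
\item $\iota(\zeta(b))$, if $b$ is not top;
\item $(j,h)$, if $b$ is top and $b=r_{\theta,C,j}(h)$ for some $h\in C$;
\item $0$ otherwise.
\end{itemize}
The \emph{colour} of $(b,\iota)$ consists of $c(b)$ and the tag. There are at
most $N:=N(n,L)$ colours.

Call $j$ \emph{usable} for $a'$ if it is good for $a$ and no element of the
kernel of $a'$ has a tag of the form $(j,\cdot)$. At most $2m$ indices are not
usable.

\begin{lemma}\label{rainbow}
Let $j$ be usable for $a'$. The map $e_{a',j}$ sends each non-kernel vertex to
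an element with a tag of the form $(j,\cdot)$, and it sends different vertices
to elements of different colours.
\end{lemma}
\begin{proof}
A non-kernel vertex $h$ is a top vertex of an open component, or a non-top
vertex of a remote component, or a non-top vertex of the root component with
$\zeta(e_a(h))\notin\Com(a)$. In each case the tag has the form $(j,\cdot)$.
By usability, this separates non-kernel vertices from kernel vertices.

Suppose two different non-kernel vertices receive the same tag. Then they are
non-top vertices of one component, and $e_{a,j}$ maps them into one zone. Their
images are at distance less than $m$, so $c$ distinguishes them.

It remains to consider two kernel vertices. Kings have their own colours, so we
may assume that both vertices lie in the root component and that their images
$b_1,b_2$ under $e_a$ are not kings. The sets $\Com(b_1)$ and $\Com(b_2)$ are
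final segments of $\Com(a)$ whose sizes differ by less than $m$. If the sizes
differ, then $c(b_1)\ne c(b_2)$. Otherwise $b_1$ and $b_2$ lie in one zone, and
$c_0(b_1)\neq c_0(b_2)$.
\end{proof}

\subsection{Interpreting the higher-arity symbols}

A tuple over $A_I$ is \emph{frozen} if it lies in the kernel of a single
element. Given a $\tau$-structure $\D$ on the set of colours, expand $\A_I$ as
follows. A symbol $R\in\tau$ holds of a frozen tuple iff it holds in $\M$ of
the projection of the tuple. It holds of any other tuple iff it holds in $\D$
of the colours of the tuple. Call the resulting model $\M_\D$.

\begin{lemma}\label{frozen}
Let $j$ be usable for $a'$, and let $R(\overline h)$ be a fact of $H_a$ such
that $e_{a',j}(\overline h)$ is frozen. Then $H_a\models R(\overline h)$ iff
$\M_\D\models R(e_{a',j}(\overline h))$.
\end{lemma}
\begin{proof}
If $\overline h$ avoids the open components, then the tuple projects to
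$e_a(\overline h)$, and we are done. So suppose that some entry $h$ lies in an
open component $C$, and put $b:=e_{a,j}(h)$.

Let the tuple lie in the kernel of a copy of $z\in A$. As $b$ is not a king, it
lies in the image under $e_z$ of the root component of $H_z$. This image has
diameter less than $m$, and $b$ is at distance at least $2m$ from $K$. Hence
$z$ is not royal, and the range of $\kappa_z$ lies in $K_1$.

It follows that for each entry $h'$ of $\overline h$, the element
$e_{a,j}(h')$ either is at distance less than $m$ from $b$ or belongs to $K_1$.
In the first case $h'\in C$, because $j$ is good and the reserves are far
apart. In the second case $h'$ lies in no open component, so
$h'\in\dom\kappa_a$ by \eqref{star}. Thus $\overline h$ lies in
$C\cup\dom\kappa_a$. On this set $e_{a,j}$ equals the embedding
$r_{\theta_a,C,j}$.
\end{proof}

\begin{lemma}\label{random}
For some $\D$, we have $\M_\D\models\forall x\exists\overline y\,\gamma$.
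\end{lemma}
\begin{proof}
Say that a usable $j$ \emph{succeeds} for $a'$ if every fact of $H_a$ that
involves a non-kernel vertex has the same truth value as its image in $\D$
under $e_{a',j}$ followed by the colouring. A tuple of kernel vertices has a
frozen image. So if $j$ succeeds, Lemma \ref{frozen} shows that $e_{a',j}$ is
an embedding into $\M_\D$.

Choose the truth values in $\D$ by independent fair coins. By Lemma
\ref{rainbow}, each usable $j$ succeeds with probability at least $2^{-q}$.
Every tuple of colours relevant to $j$ contains a tag $(j,\cdot)$, and no tuple
relevant to another usable index does. For fixed $a'$ the successes are
therefore independent. The event that none occurs has probability at most
$(1-2^{-q})^{L-2m}$.

This event is determined by four data: the template $\theta_a$, the set of
kernel vertices, the set of indices that are not usable, and the colours of the
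images of the vertices for the least usable index. Indeed, the colours on an
open component depend only on $\theta_a$ and $j$. The colours of kernel
vertices do not depend on $j$. For the remaining vertices, changing $j$ changes
only the first coordinate of the tag.

As $a'$ varies, there are thus at most $2n\cdot2^m(L+1)^{2m}N^m$ different
events. By \eqref{union}, some $\D$ avoids all of them.
\end{proof}

\begin{lemma}\label{definable}
The $\tau$-relations of $\M_\D$ are first-order definable from $f$ and fresh
unary predicates. The number of predicates and the length of the definitions
are bounded by a primitive recursive function of $|\varphi|$ and $n$.
\end{lemma}
\begin{proof}
Introduce predicates for the colours and for the copies of common elements.
Each king is then definable.

Let $h$ be a kernel vertex in the root component of $H_a$, and take a simple
path in $H_a$ from the root to $h$. The image of the path under $e_a$ never
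steps from $f(v)$ to a common element $v$. Otherwise, as this edge is a bridge,
we would have $v\in\Com(e_a(h))\setminus\Com(a)$. So each step either applies
$f$ or moves to a non-common preimage. Different non-common preimages of an
element lie in one zone at distance at most $2<m$, so they have different
colours.

Hence each element of the kernel of $a'$ is specified by the colour of a king,
or by a sequence of fewer than $m$ unambiguous steps from $a'$. Label $a'$ with
$H_a$ and with these specifications. A first-order formula can now say that a
tuple is frozen. It can read the truth value of $R$ on a frozen tuple from the
label of an element whose kernel contains the tuple. On the other tuples, $R$
is a Boolean combination of colours.
\end{proof}

\subsection{Translation into a monadic sentence}

We first bound $n$. The numbers $m,q,\Delta,n_0$ are bounded primitive
recursively in $|\varphi|$. So there is a constant $p$, independent of
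$\varphi$, such that $l+g(l)\le F_p(l)$ and $\nu(l)\le F_p(l)$ for all
$l\ge n_0$. For such $l$ we get $g^*(l)\le F_{p+m}(l)$ and
\[l+g(g^*(\nu(l)))\le F_{p+m}^3(l)\le F_{p+m+1}(l).\]
Therefore $n_1\le F_{p+2m+1}(n_0)$ and $n\le F_{p+2m+2}(n_0)$.

Let $B$ be the bound of Lemma \ref{definable} for this last value. It depends
only on $\varphi$. Define
\[\varphi^*:=\beta\wedge\bigvee_{\overline\delta}
\forall x\exists\overline y\,\gamma[\overline\delta].\]
Here $\overline\delta$ ranges, up to renaming of variables, over all ways of
assigning to each $R\in\tau$ a first-order definition of length at most $B$
over $f$ and $B$ fresh unary predicates. The formula $\gamma[\overline\delta]$
is the result of substituting these definitions into $\gamma$.

A model of $\varphi^*$ expands to a model of
$\beta\wedge\forall x\exists\overline y\,\gamma$. Conversely, given the model
$\M$, Lemmas \ref{clone}, \ref{random} and \ref{definable} show that $\A_I$
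expands to a model of $\varphi^*$, which is finite if $\M$ is. By Lemma
\ref{normal}, $\varphi$ is (finitely) satisfiable iff $\varphi^*$ is.

The sentence $\varphi^*$ is monadic. Constructing it and applying Theorem
\ref{rabin} takes time primitive recursive in $F_{p+2m+2}(n_0)$. We have proved
the following.

\begin{theorem}
The satisfiability and finite satisfiability problems of $\HUFp$ are in
\textsc{Ackermann}.
\end{theorem}

\section{The Shelah class is Ackermann-hard}\label{lower}

Let $M$ be a deterministic Turing machine that halts when started on a blank
one-way infinite tape, and let $k\ge1$. We construct a Shelah sentence
$\chi_{M,k}$ of size polynomial in $|M|$ and $k$. If it has a model, then $M$
accepts. If $M$ accepts in fewer than $F_k(1)-1$ steps, then it has a finite
model.

The sentence simulates universal quantification over the orbit of a constant
$0$. For each element of the orbit there are \emph{agents} whose existential
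quantifiers can pick only that element. An agent identifies its element by $k$
digits. The uniqueness of these digits is checked by agents for earlier
elements.

\subsection{The sentence}

The constant $0$ is given by the initial existential quantifier. A unary
predicate $P$ marks the \emph{positions}, and the variables $b,c,u$, with or
without indices, range over positions. Unary predicates $A_0,\dots,A_3$ mark
the \emph{agents} of four sorts. We also use a unary symbol $Z$, a binary
symbol $\preceq$, and for each $i<k$ a binary symbol $U_i$ and a ternary symbol
$J_i$.

The formula $\Hold(x,v)$, read ``$x$ holds $v$'', is the disjunction of
$Z(x)\wedge v=0$ and
\begin{align*}
&\neg Z(x)\wedge v\ne0\wedge\exists c_0\dots c_k\,\exists b_0\dots b_{k-1}
\Bigl(c_0=f(0)\wedge c_k=v\\
&\qquad\wedge\bigwedge_{i<k}\bigl(c_i\preceq v\wedge b_i\preceq c_i\wedge
J_i(c_i,b_i,c_{i+1})\bigr)\\
&\qquad\wedge\bigwedge_{i<k}\bigl(U_i(x,b_i)\wedge
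(b_i=c_i\vee\neg U_i(x,f(b_i)))\bigr)\Bigr).
\end{align*}
Put $\Child_s(x,v):=\exists y\,(A_s(y)\wedge f(y)=x\wedge\Hold(y,v))$.

Consider the space-time diagram of $M$, with the halting configuration repeated
forever. For each of its symbols $\sigma$ take a binary symbol $T_\sigma$,
whose arguments are a time and a cell. Let $\psi_M(u_1,u_2)$ be the usual
quantifier-free and equality-free Horn formula over $0$, $f$ and these symbols
that states the following: the first row is the initial configuration, each
later entry follows from the neighbouring entries of the previous row, and the
rejecting state does not occur.

Let $\psi(u_1,u_2,u_3,d)$ be the conjunction of $\psi_M(u_1,u_2)$ with
\begin{gather*}
d\preceq f(u_1)\to\bigl(d=f(u_1)\vee d\preceq u_1\bigr),\\
J_i(c,b,e)\wedge J_i(c,b,d)\to d=e,
\end{gather*}
where the second line is included for all $i<k$, $c\in\{u_1,f(u_1)\}$,
$b\in\{u_2,f(u_2)\}$ and $e\in\{u_3,f(u_3)\}$.

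The sentence $\chi_{M,k}$ says that $P(0)$ holds and that every $x$ satisfies
the following axioms.
\begin{enumerate}
\item[(A1)] $P(x)\to P(f(x))\wedge\Child_1(x,0)$, and $x\preceq0\to x=0$.
\item[(A2)] $A_s(x)\to\Child_{s+1}(x,0)$, for $s=1,2$.
\item[(A3)] $A_s(x)\to\exists u\bigl(\Hold(x,u)\wedge\Child_s(f(x),f(u))\bigr)$,
for $s=1,2,3$.
\item[(A4)] If $A_3(x)$, then there are $u_1,u_2,u_3$ such that
\[\Hold(f^2(x),u_1)\wedge\Hold(f(x),u_2)\wedge\Hold(x,u_3)
\wedge\psi(u_1,u_2,u_3,f^3(x)).\]
\item[(A5)] $A_s(x)\to\Hold(x,0)\vee\Child_0(x,0)$, for $s=0,1,2,3$.
\item[(A6)] If $A_0(x)$, then there is $u$ such that
\begin{gather*}
\Hold(x,u)\wedge\bigwedge_{i<k}\bigl(U_i(f(x),f(u))\to U_i(f(x),u)\bigr)\\
\wedge\ \bigl(\Hold(f(x),f(u))\vee\Child_0(f(x),f(u))\bigr).
\end{gather*}
\end{enumerate}
All existential quantifiers occur positively, so $\chi_{M,k}$ has a prenex form
with the prefix $\exists\forall\exists^*$.

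\subsection{Satisfiability implies acceptance}

Take a model of $\chi_{M,k}$, and write $\underline j$ for the position
$f^j(0)$. These positions need not be distinct, and there may be other
positions.

\begin{lemma}\label{reach}
Suppose that for each $l<j$, an agent that holds $\underline l$ holds no other
position. Then $\psi(\underline{l_1},\underline{l_2},\underline{l_3},d)$ is
true for all $l_1,l_2,l_3<j$ and all positions $d$.
\end{lemma}
\begin{proof}
By (A1), $d$ has a preimage of sort $1$ that holds $\underline0$. If such a
preimage holds $\underline l$, where $l<j$, then its witness $u$ in (A3) must
be $\underline l$. So $d$ also has a preimage of sort $1$ that holds
$\underline{l+1}$.

Thus some preimage of $d$ of sort $1$ holds $\underline{l_1}$. By (A2) and the
same argument, this agent has a preimage of sort $2$ that holds
$\underline{l_2}$, which in turn has a preimage of sort $3$ that holds
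$\underline{l_3}$. Apply (A4) to the last agent. The witnesses can only be
$\underline{l_1},\underline{l_2},\underline{l_3}$.
\end{proof}

\begin{lemma}\label{unique}
For each $j$, an agent that holds $\underline j$ holds no other position.
\end{lemma}
\begin{proof}
We use induction on $j$. An agent that holds $0$ satisfies $Z$, and so holds
only $0$. Let $j>0$, and let $x$ be an agent that holds $\underline j$. By the
induction hypothesis, we may assume that $x$ holds no $\underline l$ with
$l<j$. Then $\underline j$ differs from all earlier members of the orbit, so
$\underline0,\dots,\underline j$ are pairwise distinct. Also, $Z(x)$ fails.

Let $d$ be any position. Lemma \ref{reach} and (A1) give the following.
\begin{enumerate}
\item[(a)] If $l\le j$ and $d\preceq\underline l$, then
$d\in\{\underline0,\dots,\underline l\}$.
\item[(b)] If $c,b,e\in\{\underline0,\dots,\underline j\}$, and $J_i(c,b,e)$
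and $J_i(c,b,d)$ hold, then $d=e$.
\end{enumerate}
By (A5), (A6) and the induction hypothesis, for each $l<j$ the agent $x$ has a
preimage of sort $0$ that holds $\underline l$. Axiom (A6) for this preimage
gives
\begin{enumerate}
\item[(c)] $U_i(x,\underline{l+1})$ implies $U_i(x,\underline l)$, for all
$l<j$.
\end{enumerate}

Let $c_i,b_i$ witness $\Hold(x,\underline j)$. By (a), they all lie in
$\{\underline0,\dots,\underline j\}$. Let $c_i',b_i'$ witness $\Hold(x,v)$. We
show by induction on $i$ that $c_i'=c_i$. This holds for $i=0$.

Suppose $c_i'=c_i=\underline l$, where $l\le j$. By (a), both $b_i$ and $b_i'$
lie in $\{\underline0,\dots,\underline l\}$. By (c), each of them is the last
member $b$ of this list such that $U_i(x,b)$. Hence $b_i'=b_i$, and (b) gives
$c_{i+1}'=c_{i+1}$. We conclude that $v=c_k'=c_k=\underline j$.
\end{proof}

By the two lemmas, $\psi_M(\underline i,\underline j)$ is true for all $i,j$.
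By induction on $i$, if the diagram of $M$ has the symbol $\sigma$ at time $i$
in cell $j$, then $T_\sigma(\underline i,\underline j)$ holds. So the rejecting
state does not occur in the diagram, and $M$ accepts.

\subsection{Fast acceptance implies finite satisfiability}

Suppose that $M$ accepts in fewer than $w:=F_k(1)-1$ steps. Take the positions
$0,\dots,w$, put $f(v):=\min(v+1,w)$, and let $\preceq$ be their usual order.
Interpret the symbols $T_\sigma$ by the diagram of $M$. The entry of the
diagram at $(i,j)$ equals its entry at $(\min(i,w),\min(j,w))$, so $\psi_M$
holds for all pairs of positions. Let $J_i(c,b,e)$ hold iff
$e=F_{k-i-1}^{\,b}(c)$. Then $\psi$ holds for all positions.

Each $v\in[w]$ has digits $b_0,\dots,b_{k-1}$, defined as follows. Put
$c_0:=1$. Given $c_i\le v<F_{k-i}(c_i)$, choose $b_i\le c_i$ such that
\[c_{i+1}:=F_{k-i-1}^{\,b_i}(c_i)\ \le\ v\ <\ F_{k-i-1}^{\,b_i+1}(c_i).\]
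In the end $c_k\le v<c_k+1$, so $c_k=v$.

We now add agents, each with a \emph{value} in $\{0,\dots,w\}$. Give each
position one preimage of sort $1$ for every value. For $s=1,2$, give each agent
of sort $s$ one preimage of sort $s+1$ for every value. Finally, give each
agent of value $v$ preimages of sort $0$ with the values $0,\dots,v-1$, and
repeat this last step for the new agents. Values decrease, so the structure is
finite.

Let $Z$ mark the agents of value $0$. Let $U_i(x,b)$ hold iff $x$ is an agent
of positive value and $b\le b_i$, where $b_i$ is the corresponding digit of
that value. Each agent then holds its value. Axioms (A1)--(A6) are satisfied by
taking these values as the witnesses $u,u_1,u_2,u_3$.

\begin{theorem}
The satisfiability and finite satisfiability problems of the Shelah class are
\textsc{Ackermann}-hard.
\end{theorem}
\begin{proof}
Take a problem in \textsc{Ackermann} and an input for it. Let $M$ write down
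the input and then run the decision procedure. We have
$F_{k+1}(1)=F_k(F_k(1))\ge F_k(k+2)$. So we can compute, primitive recursively,
a number $k$ such that $M$ halts in fewer than $F_k(1)-1$ steps. If $M$
accepts, then $\chi_{M,k}$ has a finite model. Otherwise it has no model.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Undecidable extensions}

Known results show that each of the three restrictions of $\HUF$ is needed. If
universal blocks may be non-uniform, we obtain an extension of the general
one-dimensional fragment, which is undecidable \cite{HK}. If existential blocks
may leave two variables free, the logic contains the $\forall\forall\exists$
class with equality, which is undecidable \cite{Goldfarb}. With two unary
function symbols and equality, one universal quantifier already gives
undecidability \cite{Gurevich}.

The restriction to one free variable in the monadic formulae of $\HUFp$ is also
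needed. Let $x\le_f y$ mean that $x=f^i(y)$ for some $i\ge0$. Let
$\HUF(\le_f)$ be obtained by adding the literals of this relation to rule (i).

\begin{theorem}\label{ancestor}
The finite satisfiability problem of $\HUF(\le_f)$ is undecidable, even over
models in which $f$ is the parent function of a tree of bounded degree.
\end{theorem}
\begin{proof}
See Appendix \ref{appancestor}.
\end{proof}

\section{Expressivity}

The only step of Section \ref{upper} that changes the domain is cloning. On
structures of bounded degree it can be omitted.

\begin{theorem}
For each sentence $\varphi\in\HUFp$ and each $d$, one can compute a monadic
sentence $\varphi_d$ with the following property. Let $\A$ be a structure for
$f$ and the unary symbols of $\varphi$ in which each element has at most $d$
preimages. Then $\A$ expands to a model of $\varphi$ iff $\A\models\varphi_d$.
\end{theorem}
\begin{proof}
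The threshold $t$ in Section \ref{zones} may be increased freely. Take $t>d$.
Then no element is common, so $A_I$ can be identified with $A$. Let
$\varphi_d$ be the corresponding sentence $\varphi^*$ with its additional unary
predicates quantified existentially.
\end{proof}

Represent a finite ranked tree by its parent function, with unary predicates
for the labels and the child positions. By the theorem, existential
second-order quantification over $\HUF$ defines only regular languages of such
trees. For words with successor, this contains the regularity theorems of
Eiter, Gottlob and Gurevich for the prefix $\exists^*\forall\exists^*$
\cite{EGG} and of Gr\"adel and Rosen for two-variable logic \cite{GR}.

\section{Conclusion}

One-dimensional logic needs uniformity only for universal quantification, even
in the presence of equality and a unary function. This gives a common decidable
extension of $\UF$, the Rabin class and the Shelah class. The extension is
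Ackermann-complete, and so is the Shelah class itself. We have not determined
the complexity for a fixed number of existential quantifiers. Nor have we
settled the satisfiability problem of $\HUF(\le_f)$ when infinite models are
allowed.

\appendix

\section{Proof of Lemma \ref{normal}}\label{appnormal}

A \emph{background formula} is a formula built by Boolean connectives and
first-order quantifiers from equalities and monadic formulae with at most one
free variable. It is \emph{simple} if it can be built by Boolean connectives
alone. The next lemma is a form of quantifier elimination for one unary
function (cf.\ \cite{DO}).

\begin{lemma}\label{qe}
Each background formula can be converted, primitive recursively, into an
equivalent simple one.
\end{lemma}
\begin{proof}
By passing to disjunctive normal form, it suffices to treat
$\exists z(\theta(z)\wedge\lambda(z))$. Here $\theta$ is monadic with no free
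variable but $z$, and $\lambda$ is a conjunction of literals $f^i(z)=s$ and
$f^i(z)\ne s$. We have $i\le d$, and $s$ belongs to a finite set $T$ of terms
without $z$. We use induction on $d$.

The cases where $z$ equals a member of $T$ are handled by substitution. In the
remaining case the literals with $i=0$ are decided. Unless one of them is
false, we are left with
\[\exists z\bigl(\theta(z)\wedge z\notin T\wedge\lambda'(f(z))\bigr),\]
where the exponents in $\lambda'$ are less than $d$.

If $d=0$, then $\lambda'$ is empty. The formula says that $\theta$ has more
solutions than it has among the values of $T$. Only counting up to $|T|+1$ is
involved, so this is expressible by a simple formula.

Let $d>0$. The case $f(z)=f(s)$, for $s\in T$, says that $\lambda'(f(s))$ holds
and that $f(s)$ has more preimages satisfying $\theta$ than it has among the
values of $T$. This is again expressible by a simple formula. The last case is
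\[\exists u\Bigl(\exists z(\theta(z)\wedge f(z)=u)\wedge
\bigwedge_{s\in T}u\ne f(s)\wedge\lambda'(u)\Bigr),\]
to which the induction hypothesis applies.
\end{proof}

Now let $\varphi\in\HUFp$. Let $\tau$ be its set of symbols of arity at least
two, and let $k$ bound their arities. For each $R\in\tau$, replace the unary
atoms $R(s,\dots,s)$ by $P_R(s)$, and add the conjunct
$\forall x(P_R(x)\leftrightarrow R(x,\dots,x))$.

Working from the inside out, replace each block $\chi(x)$ formed by rule (iii)
or (iv) by $P_\chi(x)$, or by $\exists xP_\chi(x)$ if $\chi$ is a sentence, and
add $\forall x(P_\chi(x)\to\chi)$. This is sound because blocks occur only
positively. Within each block, replace every argument term of the $\tau$-atoms
by a new variable of the block, constrained to equal that term. Merge the
conjuncts that come from existential blocks. We obtain
\[\beta_0\wedge\bigwedge_i\forall\overline x_i\,\alpha_i\wedge
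\forall x\exists\overline y\,\gamma_0.\]
Here $\beta_0$ is monadic, and $\alpha_i$ and $\gamma_0$ are Boolean
combinations of background formulae and $\tau$-atoms whose arguments are
variables. The $\tau$-atoms of $\alpha_i$ all have the same non-empty set $V_i$
of variables.

We next remove the conjuncts $\forall\overline x_i\,\alpha_i$, using the
diagrams of \cite{HK}. Let $S$ be a non-empty set of at most $k$ elements. A
\emph{diagram} on $S$ assigns truth values to the expressions $R(\overline a)$,
$R\in\tau$, whose set of arguments is exactly $S$. It is \emph{admissible} if
it makes each $\alpha_i$ true under every assignment that maps $V_i$ onto $S$.
Admissibility depends only on $f$ and the unary predicates, and it is
expressible by background formulae. The universal conjuncts hold in a model iff
all diagrams of the model are admissible.

Add to $\beta_0$ the statement that every such $S$ has an admissible diagram.
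Add to $\gamma_0$ the statement that the actual diagram on $S$ is admissible
whenever $S$ consists of values of $x,\overline y$. This is a Boolean
combination of $\tau$-atoms and background formulae. Both additions follow from
the universal conjuncts.

Now delete the universal conjuncts. In a model of the resulting sentence, we
can replace each inadmissible diagram by an admissible one. This restores the
universal conjuncts and does not affect any witness of the strengthened
$\gamma_0$.

Finally, apply Lemma \ref{qe} to the background formulae in $\gamma_0$. Name
the resulting monadic formulae with at most one free variable by fresh unary
predicates, and add their definitions to $\beta_0$. This yields $\beta$ and
$\gamma$. \qed

\section{Proof of Theorem \ref{ancestor}}\label{appancestor}

We reduce the halting problem for a deterministic Turing machine $M$ on blank
tape. In this appendix, \emph{definable} means first-order definable from $f$,
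$\le_f$ and unary predicates. A \emph{requirement} is a sentence
$\forall x\exists\overline y\,\psi$, where $\psi$ is a Boolean combination of
definable relations and arbitrary atoms. Requirements are expressible in
$\HUF(\le_f)$.

\medskip\noindent\textbf{Gadgets.}
A \emph{frame} is a finite tree in which each inner node $c$ has two children
$c0$ and $c1$. Addresses, depths and leaves are always taken within a frame. A
\emph{gadget} is a finite tree that consists of
\begin{itemize}
\item a root $g$, which also names the gadget, and a child $g^\circ$ of $g$;
\item possibly a gadget attached to $g$, called the \emph{master} of $g$;
\item a \emph{main frame} $Z(g)$ attached to $g$;
\item an \emph{auxiliary frame} attached to each leaf of $Z(g)$, and another
attached to each non-root node of each auxiliary frame;
\item if $g$ has a master, a gadget attached to each node of all these frames.
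\end{itemize}
The gadgets in the second and the last item are the \emph{subgadgets} of $g$.

Label each node by its role. Siblings have different labels, so the degree is
bounded and a lexicographic order is definable. Choose it so that the master is
the first subgadget. For a subgadget $h$ of $g$, let $h^+$ be the next
subgadget of $g$, if there is one.

Let $S(g)$ consist of $g$, its master, the master of its master, and so on. The
\emph{rank} of $g$ is $n:=|S(g)|$. Put $Y(g):=S(g)\setminus\{g\}$, and list
$I(g):=S(g)\cup\{g^\circ\}$ in lexicographic order as $b_0,\dots,b_n$. These
sets, the successor relation of the list, the gadget and the frame of a node,
and the point of attachment of a frame are all definable. So is the property of
being a gadget, among finite structures.

\medskip\noindent\textbf{The sentence.}
We use binary symbols $R,R',D,E$. For a node $x$ of a frame of $g$, to
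\emph{test} a formula $\psi(x,b)$ is to require the following. The formula
holds for $b=g$ and for $b=g^\circ$. Moreover, if a gadget $h$ is attached to
$x$, then for each leaf $c$ of $Z(h)$ but the leftmost one there is
$b\in Y(g)$ with $R(c,b)\wedge\psi(x,b)$. Since $x$ is definable from $c$, this
is a conjunction of requirements.

Our sentence says that the model is a gadget and that every gadget $g$ in it
satisfies the following.
\begin{enumerate}
\item[(B1)] At each frame node $x$ we test this formula: if $D(x,b)$, then
either $x$ is the root of its frame and $b=b_0$, or $x$ is not the root,
$b=b_{i+1}$ for some $i$, and $D(f(x),b_i)$.
\item[(B2)] Each leaf $x$ of $Z(g)$, or of a frame attached to $Z(g)$,
satisfies $D(x,b_n)$. Each leaf $x$ of a frame attached to an auxiliary node
$p$ satisfies $D(x,b_i)\wedge D(p,b_{i+1})$ for some $i$.
\item[(B3)] Let $x$ be a leaf of the frame attached to an auxiliary node $p$
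whose address ends in $\varepsilon$. There are an inner node $c$ of $Z(g)$ and
$b\in I(g)$ such that $D(x,b)$, $D(c,b)$ and $E(x,c)$ hold and, for
$\delta=0,1$,
\[E(p,c\delta)\to\bigl(\delta=\varepsilon\wedge E(f(p),c)\bigr).\]
\item[(B4)] Suppose that $g$ is a subgadget of $g'$. Let $x$ be a leaf of the
frame attached to a leaf $c$ of $Z(g)$. There is a leaf $c'$ of $Z(g)$ with
$E(x,c')$ such that, unless $c'=c$, the rows $R(c,\cdot)$ and $R(c',\cdot)$
differ on $Y(g')$ and, if $g^+$ exists, the rows $R'(c,\cdot)$ and
$R'(c',\cdot)$ differ on $S(g^+)$.
\end{enumerate}

For the outermost gadget $g$ we also use binary symbols $T_\sigma(x,b)$, where
$x$ lies on the leftmost branch of $Z(g)$ and $b\in I(g)$. At each such $x$ we
test the local conditions saying that these symbols describe the space-time
diagram of $M$. The depth of $x$ is the time, and $b_i$ stands for cell $i$.
Cells beyond $n$ are treated as blank, which is correct for the first $n$
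steps. We require that a halting state occur.

\medskip\noindent\textbf{A finite model implies halting.}
We prove three statements by induction on the size of a gadget $g$.
\begin{enumerate}
\item[(1)] Each formula tested at a frame node of $g$ holds for all
$b\in I(g)$.
\item[(2)] The frame $Z(g)$ is complete, and its depth is the rank of $g$.
\item[(3)] If $g$ is a subgadget, then any two different leaves of $Z(g)$ have
different rows in the sense of (B4).
\end{enumerate}

If $g$ has no master, then (1) is immediate. Otherwise, a subgadget $h$ has
$2^{|S(h)|}$ main leaves, and they have different $R'$-rows on $S(h^+)$ if
$h^+$ exists. Hence $|S(h)|\le|S(h^+)|$. The first subgadget has rank $|Y(g)|$,
so every subgadget has at least $2^{|Y(g)|}$ main leaves.

These leaves have different $R$-rows on $Y(g)$, so each subset of $Y(g)$ occurs
exactly once as a row. In a subgadget attached to a frame node, the tests force
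the empty row to belong to the leftmost leaf. The singleton rows therefore
belong to other leaves, and (1) follows.

By (1) and (B1), $D(x,b_i)$ implies that $x$ has depth $i$. By (B2), the main
frame and the frames attached to it are complete of depth $n$, which gives (2).
Likewise, the frame attached to an auxiliary node of depth $j$ is complete of
depth $j-1$.

Write $z_v$ for the node of $Z(g)$ with address $v$. We claim that if an
auxiliary node $p$ has address $u$, and $|v|=|u|$ and $E(p,z_v)$, then $v=u$.
We use induction on $|u|$. The case $|u|=0$ is trivial.

Let $p$ have address $u'\varepsilon$, and suppose that $E(p,z_{v'\delta})$,
where $|v'|=|u'|$. Apply (B3) to the leaf $x$ with address $v'$ in the frame
attached to $p$. The witness $c$ has depth $|v'|$, so $c=z_{v'}$ by the
induction hypothesis. Thus $\delta=\varepsilon$ and $E(f(p),z_{v'})$. The
induction hypothesis now gives $v'=u'$, which proves the claim.

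By the claim, the witness $c'$ in (B4) has the same address as $x$. It
therefore runs through all leaves of $Z(g)$ as $x$ varies. This proves (3).

Statements (1) and (2) for the outermost gadget show that the symbols
$T_\sigma$ describe the first $n$ steps of $M$ correctly. Hence $M$ halts.

\medskip\noindent\textbf{Halting implies a finite model.}
Suppose that $M$ halts within $n\ge1$ steps. Build a gadget of rank $n$ whose
frames are complete and have the depths found above. If $n>1$, build all its
subgadgets in the same way with rank $n-1$. The depths of nested auxiliary
frames decrease, so the result is finite.

Within each gadget, let $D(x,b_i)$ hold iff $x$ has depth $i$. For an auxiliary
node $p$ and a main node $c$, let $E(p,c)$ hold iff they have the same address.
For each subgadget $h$ of $g$, let the $R$-rows of the leaves of $Z(h)$
enumerate the subsets of $Y(g)$, beginning with the empty set. If $h^+$ exists,
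let their $R'$-rows enumerate the subsets of $S(h^+)$. Interpret the symbols
$T_\sigma$ by the computation of $M$.

Each tested formula holds on all of $I(g)$, so all tests are passed.
Requirement (B2) holds by the choice of depths. Requirements (B3) and (B4) are
witnessed by the main node with the same address as $x$. \qed

\end{document}
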